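\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The liquid crystal flow in the plane]{A short proof of global existence for the liquid crystal flow of the Oseen--Frank model in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K59, 35Q35, 76A15}
\keywords{Liquid crystal flow, Ericksen--Leslie system, Oseen--Frank energy}

\begin{abstract}
Hong and Xin constructed global weak solutions, smooth except at finitely many times, for the gradient flow of the Oseen--Frank energy and for the associated Ericksen--Leslie system in $\R^2$. We prove both of their theorems, including the description of the singular points, by one elementary argument. The equations are the restriction to the sphere of a strongly parabolic system for unconstrained maps. This system can be solved directly in the energy space, and $L^2$ estimates give all the required regularity.
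\end{abstract}

\maketitle

\section{Introduction}

The molecules of a nematic liquid crystal move as in a fluid but tend to align, and their mean direction is recorded by a unit vector field $u$. The Oseen--Frank energy measures the splay, twist and bend of $u$ with three positive constants $k_1,k_2,k_3$. We refer to \cite{Er} for the model and to Hardt, Kinderlehrer and Lin \cite{HKL} for its minimizers. Here $u:\R^2\to S^2$ is regarded as a field on $\R^3$ which does not depend on $x_3$. With the null Lagrangian normalized as in \cite{HKL,HX}, the density is
\begin{equation}\label{W}
W(u,\nabla u)=a|\nabla u|^2+V(u,\nabla u),\qquad a=\min\{k_1,k_2,k_3\},
\end{equation}
where
\[
V(u,\nabla u)=(k_1-a)(\dv u)^2+(k_2-a)(u\cdot\curl u)^2+(k_3-a)|u\times\curl u|^2 .
\]
We shall only use that $V(z,p)$ is a nonnegative quadratic form in $p=(p_1,p_2)\in\R^3\times\R^3$ whose coefficients are smooth in $z\in\R^3$.

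The \emph{liquid crystal flow} is the gradient flow of $\int W$ among maps into $S^2$:
\begin{equation}\label{flow}
u_t=\mathcal T(u),
\end{equation}
where, summing over repeated indices,
\begin{equation}\label{T}
\begin{split}
\mathcal T(u)={}&\pa_\alpha\big[W_{p_\alpha}-(u\cdot V_{p_\alpha})u\big]-W_u+(u\cdot W_u)u\\
&+(W_{p_\alpha}\cdot\pa_\alpha u)u+(u\cdot V_{p_\alpha})\pa_\alpha u .
\end{split}
\end{equation}
Fix $b\in S^2$ and let $H^1_b$ be the set of maps $u$ with $u-b\in H^1(\R^2;\R^3)$ and $|u|=1$ a.e. A \emph{global weak solution} is a distributional solution $u:[0,\infty)\to H^1_b$ such that $u-b$ is weakly continuous in $H^1$ and $\nabla u$ is bounded in $L^2$. The first theorem of Hong and Xin \cite{HX} is the following.

\begin{thmA}
For every $u_0\in H^1_b$, the flow \eqref{flow} has a global weak solution with $u(0)=u_0$ which is smooth in $\R^2\times(0,\infty)$ outside a finite set. There is $\eps_0=\eps_0(k_1,k_2,k_3)>0$ such that a point $(x,T)$, $T>0$, is singular if and only if
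\begin{equation}\label{concA}
\limsup_{t\uparrow T}\int_{B_R(x)}W(u,\nabla u)(y,t)\,dy\ge\eps_0\qquad\text{for all }R>0 .
\end{equation}
\end{thmA}

When $k_1=k_2=k_3$, \eqref{flow} is the harmonic map flow of Eells and Sampson \cite{ES}, and Theorem A goes back to Struwe \cite{St}.

In the hydrodynamic theory of Ericksen and Leslie \cite{Er,Le}, the director is coupled to a velocity $v$ and a pressure $P$. The system studied in \cite{HX} is
\begin{equation}\label{EL}
\begin{aligned}
&v^i_t+v\cdot\nabla v^i-\nu\Delta v^i+\pa_iP=-\lambda\,\pa_j\big(\pa_iu\cdot W_{p_j}\big),\qquad \dv v=0,\\
&u_t+v\cdot\nabla u=\mathcal T(u),
\end{aligned}
\end{equation}
with constants $\nu,\lambda>0$. Of a global weak solution we now also require that $v$ be bounded and weakly continuous in $L^2$, with $\nabla v\in L^2(\R^2\times(0,\infty))$. Since the pressure is nonlocal, regularity at a point refers to the space variables, as it does for the Navier--Stokes equations. Thus a point is \emph{regular} if all spatial derivatives of $u$ and $v$ are bounded in a space-time neighborhood of it, and \emph{singular} otherwise. The second theorem of \cite{HX} reads as follows.

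\begin{thmB}
Let $u_0\in H^1_b$ and $v_0\in L^2(\R^2;\R^2)$ with $\dv v_0=0$. Then \eqref{EL} has a global weak solution with these initial data which is smooth in $\R^2\times\big((0,\infty)\setminus\{T_1,\dots,T_L\}\big)$ for some finite set of times. There is $\eps_0=\eps_0(k_1,k_2,k_3)>0$ such that a point $(x,T_l)$ is singular if and only if
\begin{equation}\label{concB}
\limsup_{t\uparrow T_l}\int_{B_R(x)}\big(|\nabla u|^2+|v|^2\big)(y,t)\,dy\ge\eps_0\qquad\text{for all }R>0 .
\end{equation}
\end{thmB}

The integrals increase with $R$, so it makes no difference to restrict \eqref{concA} and \eqref{concB} to $R\le R_0$, as is done in \cite{HX}.

For equal constants, Theorem B is due to Hong \cite{Ho} and to Lin, Lin and Wang \cite{LLW}. For general constants, Hong and Xin obtain local solutions by Ginzburg--Landau approximation. They control the existence time by a local energy inequality involving the pressure, and prove smoothness by Campanato and $L^p$ estimates. Huang, Lin and Wang \cite{HLW} and Wang and Wang \cite{WW} later included the Leslie stress, which we do not consider. The argument of \cite{WW} is the closest to ours. It constructs solutions for regular data by Friedrichs' method, using commutator estimates and an explicit decomposition of the molecular field. It then reaches finite energy data by Struwe's scheme of local monotonicity inequalities and interior estimates. Uniqueness, which we do not need, is studied in \cite{LTX,HM}.

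Our proof has three ingredients.

First, we insert the tangential projection on \emph{both} sides of the anisotropic part of the operator. This changes nothing on the sphere. Off the sphere it gives a strongly parabolic system for all $k_1,k_2,k_3>0$, which still preserves the constraint. Extending an equation off its target is a classical device \cite{ES,Ha}, used for liquid crystals in \cite{HNPS}. Hieber, Li and Wilke \cite{HiLW} use it for the Oseen--Frank model in bounded domains, with the projection on one side and a condition on the constants.

Second, once the constraint is gone, we may split the data into a smooth part and a part that is small in $L^2$. This idea comes from the Navier--Stokes equations; see \cite{Ca} and \cite[Chapter 5]{BCD}. It gives local existence in the energy space from a single differential inequality, with no penalization, no local energy inequality, and no approximation by smooth maps into $S^2$.

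Third, one estimate for higher derivatives provides the compactness of the approximations, the continuation criterion, and the regularity on both sides of a singular time. As in \cite{LLZ}, the energy already controls $v$ in $L^4$, so only $\nabla u$ can concentrate. The small energy estimate and the restarting of the flow after a loss of energy are Struwe's ideas \cite{St}, adapted to this model in \cite{HX}. We prove the versions that we need.

Section 2 introduces the extended system and Section 3 contains the a priori estimates. Local existence is proved in Section 4, and the two theorems in Section 5.

\section{A parabolic form of the equations}

We treat the two problems together by regarding \eqref{flow} as the case $\lambda=0$, $v\equiv0$ of \eqref{EL}. In that case all terms containing $v$ are to be omitted. We put
\[
U=(\nabla u,v),
\]
and write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $\|\cdot\|=\|\cdot\|_2$. We use the inequalities of Sobolev and Ladyzhenskaya,
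\begin{equation}\label{Sob}
\|f\|\le C\|\nabla f\|_1,\qquad \|f\|_4^2\le C\|f\|\,\|\nabla f\| .
\end{equation}
The second also holds on a disc, with the $H^1$ norm in place of $\|\nabla f\|$.

Let $h=\pa_\alpha W_{p_\alpha}-W_u$. If $|u|=1$, then $u\cdot W_{p_\alpha}=u\cdot V_{p_\alpha}$, and the product rule turns \eqref{T} into
\begin{equation}\label{Th}
\mathcal T(u)=h-(u\cdot h)u .
\end{equation}
Write $V_{p_\alpha}(z,p)=V^{\alpha\beta}(z)p_\beta$, with $3\times3$ matrices $V^{\alpha\beta}$. Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $S^2$, and set
\[
\Pi(z)=\chi(z)\big(|z|^2I-z\otimes z\big).
\]
This matrix is symmetric, $\Pi(z)z=0$ for \emph{every} $z\in\R^3$, and $\Pi(z)$ is the tangential projection when $|z|=1$. The \emph{extended system}, for $u$ with values in $\R^3$ and $\dv v=0$, is
\begin{align}
u_t+v\cdot\nabla u&=2a\big(\Delta u+\chi(u)|\nabla u|^2u\big)\notag\\
&\quad+\Pi(u)\Big[\pa_\alpha\big(V^{\alpha\beta}(u)\Pi(u)\pa_\beta u\big)-V_u(u,\nabla u)\Big],\label{Eu}\\
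v_t-\nu\Delta v&=-\dv F-\nabla P,\label{Ev}
\end{align}
where $(\dv F)^i=\pa_jF_{ij}$ and
\[
F_{ij}=v^iv^j+\lambda\chi(u)\,\pa_iu\cdot W_{p_j}(u,\nabla u),\qquad P=(-\Delta)^{-1}\pa_i\pa_jF_{ij}.
\]
The map $F\mapsto P$ is a bounded Fourier multiplier. If $|u|=1$, then $\Pi(u)\pa_\beta u=\pa_\beta u$ and $\Pi(u)\Delta u=\Delta u+|\nabla u|^2u$. So by \eqref{Th} the extended system reduces to \eqref{EL}.

Call an expression \emph{quadratic} if it is a quadratic form in $U$ whose coefficients are smooth functions of $u$, bounded on $\R^3$ with all their derivatives. For example, $F$ is quadratic. Moving the outer factor $\Pi(u)$ inside $\pa_\alpha$, we can write \eqref{Eu} as
\begin{equation}\label{divform}
u_t=\pa_\alpha\big(A^{\alpha\beta}(u)\pa_\beta u\big)+B,\qquad A^{\alpha\beta}=2a\delta_{\alpha\beta}I+\Pi V^{\alpha\beta}\Pi,
\end{equation}
with $B$ quadratic. The matrices $A^{\alpha\beta}$ are bounded with all derivatives, and
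\begin{equation}\label{ell}
\xi_\alpha\cdot A^{\alpha\beta}(z)\xi_\beta=2a|\xi|^2+2V\big(z,\Pi(z)\xi\big)\ge2a|\xi|^2
\end{equation}
for all $z\in\R^3$ and $\xi\in\R^3\times\R^3$. Differentiating \eqref{divform} gives
\begin{equation}\label{grad}
\pa_t\pa_\gamma u=\pa_\alpha\Big(A^{\alpha\beta}(u)\pa_\beta\pa_\gamma u+\pa_\gamma\big[A^{\alpha\beta}(u)\big]\pa_\beta u+\delta_{\alpha\gamma}B\Big).
\end{equation}
Together, \eqref{grad} and \eqref{Ev} take the form
\begin{equation}\label{EU}
U_t=\dv\big(\cA(u)\nabla U+G\big)-(0,\nabla P),\qquad \cA(z)\xi\cdot\xi\ge\kappa|\xi|^2,
\end{equation}
where $G$ is quadratic, $\cA$ is bounded with all derivatives, and $\kappa=\min\{2a,\nu\}$.

A solution is called \emph{smooth on} a time interval $I$ if $(u-b,v)\in C^\infty(I;H^k(\R^2))$ for all $k$. It suffices that $(u-b,v)$ be locally bounded in time in every $H^k$, since the equations then bound the time derivatives one after another.

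We shall also use the \emph{truncated system}. Let $J_n$ be the orthogonal projection of $L^2$ onto the functions with Fourier transform supported in $\{|\xi|\le n\}$. The unknown $(u-b,v)$ is taken in the range of $J_n$, and $J_n$ is applied to the expressions for $u_t$ and $v_t$ given by \eqref{Eu}--\eqref{Ev}. Then \eqref{EU} holds with $J_n$ in front of its right side.

\begin{lemma}\label{constraint}
Let $(u,v)$ be a solution of the extended system which is smooth on $(0,T]$, with $u-b\in C([0,T];H^1)$ and $\nabla u\in L^4(\R^2\times(0,T))$. If $|u(0)|=1$, then $|u|\equiv1$.
\end{lemma}

\begin{proof}
The function $\rho=|u|^2-1=|u-b|^2+2b\cdot(u-b)$ belongs to $C([0,T];L^2)$ and vanishes at $t=0$. Multiply \eqref{Eu} by $2u$. The last term drops out, and
\[
\rho_t+v\cdot\nabla\rho-2a\Delta\rho=4a\big(\chi(u)|u|^2-1\big)|\nabla u|^2 .
\]
By the choice of $\chi$ we have $|\chi(u)|u|^2-1|\le C|\rho|$. Hence \eqref{Sob} gives
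\[
\frac12\frac d{dt}\|\rho\|^2+2a\|\nabla\rho\|^2\le C\|\nabla u\|_4^2\|\rho\|_4^2\le a\|\nabla\rho\|^2+C\|\nabla u\|_4^4\|\rho\|^2 ,
\]
and $\rho=0$ by Gronwall's inequality.
\end{proof}

\section{A priori estimates}

By a \emph{strong solution} on $[0,T)$ we mean a solution of the extended system with $|u|=1$ which is smooth on $(0,T)$ and satisfies $(u-b,v)\in C([0,T);H^1\times L^2)$. It solves \eqref{EL}, and its energy
\[
E(u,v)=\int_{\R^2}\Big(W(u,\nabla u)+\frac1{2\lambda}|v|^2\Big)dx
\]
is continuous on $[0,T)$.

\begin{lemma}\label{energy}
A strong solution with initial data $(u_0,v_0)$ satisfies
\begin{equation}\label{en}
E(u(t),v(t))+\int_0^t\Big(\|u_t+v\cdot\nabla u\|^2+\frac\nu\lambda\|\nabla v\|^2\Big)ds=E(u_0,v_0).
\end{equation}
In particular, $U$ is bounded in $L^2$, and $|\nabla v|^2+|v|^4$ is integrable on $\R^2\times(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{Th}, $N=u_t+v\cdot\nabla u$ is the tangential part of $h$. Therefore
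\[
\frac d{dt}\int W=-\int h\cdot u_t=-\|N\|^2+\int h\cdot(v\cdot\nabla u).
\]
Since $\pa_j(\pa_iu\cdot W_{p_j})=\pa_iu\cdot h+\pa_iW$, the equation for $v$ gives
\[
\frac12\frac d{dt}\|v\|^2+\nu\|\nabla v\|^2=-\lambda\int h\cdot(v\cdot\nabla u).
\]
These two identities imply \eqref{en}. The bound in $L^4$ follows from \eqref{Sob}.
\end{proof}

The next two lemmas do not use the constraint.

\begin{lemma}\label{small}
There is $\eps_1=\eps_1(k_1,k_2,k_3)>0$ with the following property. If a solution of the extended system is smooth on $[t_0,T)$ and $\int_{B_{2R}(x)}|\nabla u(t)|^2\le\eps_1$ for all $t\in[t_0,T)$, then
\begin{equation}\label{H2}
\int_{t_0}^T\!\!\int_{B_R(x)}|\nabla^2u|^2\le C\int_{B_{2R}(x)}|\nabla u(t_0)|^2+C\int_{t_0}^T\!\!\int_{B_{2R}(x)}\Big(|v|^4+\frac{|\nabla u|^2}{R^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(B_{2R}(x))$ with $0\le\eta\le1$, $\eta=1$ on $B_R(x)$ and $|\nabla\eta|\le C/R$. Testing \eqref{grad} with $\eta^2\pa_\gamma u$ and using \eqref{ell} and Young's inequality, we find
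\[
\frac d{dt}\|\eta\nabla u\|^2+2a\|\eta\nabla^2u\|^2\le C\int\Big(\eta^2|\nabla u|^4+\eta^2|v|^4+|\nabla\eta|^2|\nabla u|^2\Big).
\]
The first inequality in \eqref{Sob}, applied to $\eta|\nabla u|^2$, gives
\[
\int\eta^2|\nabla u|^4\le C\eps_1\int\Big(\eta^2|\nabla^2u|^2+|\nabla\eta|^2|\nabla u|^2\Big).
\]
For small $\eps_1$ the second derivatives are absorbed on the left. Now integrate in time.
\end{proof}

In the rest of the paper, $\Omega'\Subset\Omega$ are two concentric discs, or else $\Omega'=\Omega=\R^2$.

\begin{lemma}\label{higher}
Let a solution of the extended system be smooth on $[0,T)$, $T<\infty$, and suppose that
\begin{equation}\label{M}
\sup_{0\le t<T}\|U(t)\|^2+\int_0^T\!\!\int_\Omega|\nabla U|^2\le M .
\end{equation}
Then for all $k\ge0$ and $0\le\tau<T$,
\begin{equation}\label{Hk}
\sup_{\tau\le t<T}\|U(t)\|_{H^k(\Omega')}^2+\int_\tau^T\|U\|_{H^{k+1}(\Omega')}^2\,dt\le C .
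\end{equation}
Apart from the coefficients of the system, $C$ depends only on $k,M,T,\tau,\Omega,\Omega'$ and, when $\tau=0$, on a bound for $\|U(0)\|_{H^k(\Omega)}$. If $\Omega=\R^2$, the same holds for the truncated system, uniformly in $n$.
\end{lemma}

\begin{proof}
We argue by induction on $k$, for all $\Omega'$ and $\tau$ at once. The case $k=0$ is \eqref{M}. Let $k\ge1$. Choose a concentric disc $D$ with $\Omega'\Subset D\Subset\Omega$, or $D=\R^2$ if $\Omega=\R^2$, and put $Q=D\times(\tau/2,T)$. The inductive hypothesis on $Q$, Ladyzhenskaya's inequality and the embedding $H^1(D)\subset L^p(D)$ give bounds for
\begin{equation}\label{known}
\begin{gathered}
\nabla^kU\ \text{ in }L^2(Q),\qquad \nabla^jU\ \text{ in }L^4(Q)\quad(j\le k-1),\\
\nabla^jU\ \text{ in }L^\infty(\tau/2,T;L^p(D))\quad(j\le k-2,\ \ 2\le p<\infty).
\end{gathered}
\end{equation}
Below, $f$ stands for any nonnegative function of $t$ with $\int_{\tau/2}^Tf\le C$. One such function is $g=\int_D|U|^4$.

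Take $\eta=\eta_1(x)\eta_2(t)$ with $0\le\eta_i\le1$ and $\eta=1$ on $\Omega'\times[\tau,T)$. Here $\eta_1\in C_c^\infty(D)$, or $\eta_1\equiv1$ if $D=\R^2$; and $\eta_2(\tau/2)=0$, or $\eta_2\equiv1$ if $\tau=0$. Put $Z=\nabla^kU$. Differentiating \eqref{EU}, we get
\[
Z_t=\dv\big(\cA\nabla Z+H\big)-(0,\nabla\nabla^kP),\qquad H=\nabla^k(\cA\nabla U+G)-\cA\nabla Z .
\]
We test this with $\eta^2Z$. In the truncated case $\eta$ depends only on $t$, so $J_n$ drops out. By Young's inequality, \eqref{known} and $\dv v=0$,
\begin{equation}\label{test}
\frac d{dt}\|\eta Z\|^2+\kappa\|\eta\nabla Z\|^2\le C\|\eta H\|^2+2|I|+f,\qquad I=\int\pa_i(\eta^2)\,\nabla^kv^i\cdot\nabla^kP .
\end{equation}

\emph{The nonlinear terms.} To a product $|\nabla^{j_1}U|\cdots|\nabla^{j_m}U|$ with $m\ge2$ we assign the weight $\sum(j_i+1)$. By the chain rule, $|H|$ is bounded by a constant times a finite sum of products of weight $k+2$. Every product of weight at most $k+2$ is bounded in $L^2(Q)$, with two possible exceptions: $|U||Z|$ and, when $k=1$, $|U|^3$. Indeed, if $m=2$, every other product has both factors in $L^4(Q)$. If $m\ge3$ and $k\ge2$, then $\sum j_i\le k-1$, so all factors except possibly one have order at most $k-2$. By \eqref{known}, the factor of highest order and the product of the others both lie in $L^4(Q)$.

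The two exceptions are estimated by \eqref{Sob}. For any $\delta>0$,
\[
\big\|\eta|U||Z|\big\|^2\le Cg^{1/2}\|\eta Z\|\,\|\nabla(\eta Z)\|\le\delta\|\eta\nabla Z\|^2+C_\delta\,g\|\eta Z\|^2+f,
\]
and for $k=1$,
\[
\big\|\eta|U|^3\big\|^2\le C\Big(\int\eta|U|^2|Z|+|\nabla\eta||U|^3\Big)^2\le Cg\big(\|\eta Z\|^2+M\big).
\]

\emph{The pressure.} If $D=\R^2$, then $I=0$. Otherwise write $F=\zeta F+(1-\zeta)F$, where $\zeta\in C_c^\infty(D)$ equals $1$ near $K=\supp\eta_1$. The multiplier $F\mapsto P$ is bounded on $H^{k-1}$. Away from the origin its kernel consists of second derivatives of $-\frac1{2\pi}\log|x|$. Hence
\[
\|\nabla^{k-1}P\|_{L^2(K)}^2\le C\|F\|_{H^{k-1}(D)}^2+C\|F\|_1^2\le f .
\]
In the last step we used that $\|F\|_1\le CM$, and that the derivatives of $F$ up to order $k-1$ involve only products of weight at most $k+1$. One integration by parts now gives
\[
|I|\le C\|\nabla^{k-1}P\|_{L^2(K)}\big(\|\eta\nabla Z\|+\|Z\|_{L^2(D)}\big)\le\delta\|\eta\nabla Z\|^2+C_\delta f .
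\]

With $\delta$ small, \eqref{test} becomes
\[
\frac d{dt}\|\eta Z\|^2+\frac\kappa2\|\eta\nabla Z\|^2\le Cg\|\eta Z\|^2+f .
\]
At $t=\tau/2$, the norm $\|\eta Z\|$ vanishes if $\tau>0$ and is at most $\|U(0)\|_{H^k(\Omega)}$ if $\tau=0$. Gronwall's inequality completes the induction.
\end{proof}

\section{Local existence}

\begin{theorem}[Local existence]\label{local}
Let $u_0\in H^1_b$ and $v_0\in L^2$ with $\dv v_0=0$, and put $U_0=(\nabla u_0,v_0)$. For some $T>0$ there is a strong solution on $[0,T)$ with these initial data. If moreover $U_0\in H^k(\Omega)$ for all $k$, then $U\in L^\infty(0,T;H^k(\Omega'))$ for all $k$.
\end{theorem}

\begin{proof}
Let $u_0^\sigma,v_0^\sigma,U_0^\sigma$ be the convolutions of $u_0,v_0,U_0$ with a standard mollifier supported in $B_\sigma(0)$. We solve the truncated system with the data $\big(b+J_n(u_0^\sigma-b),\,J_nv_0^\sigma\big)$. It is an ordinary differential equation in the Hilbert space of pairs $(u-b,v)\in J_nL^2$ with $\dv v=0$. All Sobolev norms are equivalent on this space, so the right side is Lipschitz on bounded sets. The solution therefore exists as long as its $L^2$ norm stays bounded. If $\lambda=0$ and $v_0=0$, it has $v\equiv0$.

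\emph{A uniform existence time.} Let $\bar U=J_mU_0$, with $m$ to be chosen, and let $n\ge m$. The difference $Y=U-\bar U$ satisfies $J_nY=Y$, and its velocity component is divergence free. Testing the truncated form of \eqref{EU} with $Y$ and using \eqref{Sob}, we obtain
\begin{equation}\label{key}
\frac d{dt}\|Y\|^2+\kappa\|\nabla Y\|^2\le C\big(\|\nabla\bar U\|^2+\|U\|_4^4\big)\le C_1\|Y\|^2\|\nabla Y\|^2+K_m .
\end{equation}
Here $K_m=1+C(\|\nabla\bar U\|^2+\|\bar U\|_4^4)$, and $C_1$ depends only on the coefficients. Define $\delta>0$ by $C_1\delta^2=\kappa/2$. Fix $m$ with $\|U_0-\bar U\|\le\delta/4$, and consider only $\sigma$ so small that $\|U_0^\sigma-U_0\|\le\delta/4$. Then
\[
\|Y(0)\|=\|J_n(U_0^\sigma-\bar U)\|\le\delta/2 .
\]
Set $T=\delta^2/(2K_m)$. As long as $\|Y\|\le\delta$ and $t\le T$, \eqref{key} gives
\[
\|Y(t)\|^2+\frac\kappa2\int_0^t\|\nabla Y\|^2ds\le\frac{\delta^2}4+K_mt\le\frac34\delta^2 .
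\]
By continuity, $\|Y\|$ does not reach $\delta$ before time $T$. The equations also give $\|u_t\|+\|U_t\|_{H^{-1}}\le C(\|\nabla U\|+\|U\|_4^2)$. Consequently the solution exists on $[0,T]$, and
\begin{equation}\label{unif}
\sup_{0\le t\le T}\big(\|u-b\|^2+\|U\|^2\big)+\int_0^T\Big(\|\nabla U\|^2+\|u_t\|^2+\|U_t\|_{H^{-1}}^2\Big)dt\le M,
\end{equation}
with $T$ and $M$ independent of $n$ and $\sigma$.

\emph{Passage to the limit.} Fix $\sigma$ first. Lemma \ref{higher}, with $\Omega=\R^2$ and $\tau=0$, bounds $(u-b,v)$ in $L^\infty(0,T;H^k)$ for every $k$, uniformly in $n$. The equations bound its time derivative in the same spaces. By the Arzel\`a--Ascoli theorem, a subsequence converges as $n\to\infty$, locally uniformly with all spatial derivatives. The nonlinear terms, and hence the pressure, converge weakly in $L^2$. Since $\|J_n\phi-\phi\|\le n^{-1}\|\nabla\phi\|$, the limit $(u^\sigma,v^\sigma)$ solves the extended system. It is smooth on $[0,T]$, has the data $(u_0^\sigma,v_0^\sigma)$, and satisfies \eqref{unif}.

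Now let $\sigma\to0$. Lemma \ref{higher} with $\tau>0$ and the same compactness argument give a solution $(u,v)$ which is smooth on $(0,T]$ and satisfies \eqref{unif}. The estimate
\[
\|u^\sigma(t)-u_0^\sigma\|+\|U^\sigma(t)-U_0^\sigma\|_{H^{-1}}\le C\sqrt t
\]
passes to the limit, so the initial data are attained. Since $U\in L^2(0,T;H^1)$ and $U_t\in L^2(0,T;H^{-1})$, we have $U\in C([0,T];L^2)$. By \eqref{Sob} and \eqref{unif}, Lemma \ref{constraint} applies and shows that $|u|=1$.

Finally, suppose that $U_0\in H^k(\Omega)$ for all $k$. Then $U_0^\sigma$ is bounded in each $H^k$, on a disc between $\Omega'$ and $\Omega$, or on $\R^2$ if $\Omega=\R^2$. Lemma \ref{higher} with $\tau=0$ bounds $U^\sigma$ in $L^\infty(0,T;H^k(\Omega'))$ independently of $\sigma$, and $U$ inherits this bound.
\end{proof}

\section{Proofs of Theorem A and Theorem B}

By Theorem \ref{local} and Zorn's lemma, any data of finite energy have a \emph{maximal} strong solution, that is, one with no strong extension to a longer interval. The next lemma shows that a definite amount of energy is lost if this solution is not global.

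\begin{lemma}\label{drop}
Let $(u,v)$ be a maximal strong solution on $[0,T)$ with data $(u_0,v_0)$, and suppose that $T<\infty$. As $t\uparrow T$, $(u-b,v)$ converges weakly in $H^1\times L^2$ to a pair $(u^*-b,v^*)$ with $u^*\in H^1_b$, $\dv v^*=0$ and
\begin{equation}\label{loss}
E(u^*,v^*)\le E(u_0,v_0)-a\eps_1 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{energy}, $U$ is bounded in $L^2$. Since $L^1\subset H^{-2}$, the equations \eqref{T} and \eqref{Ev} bound $(u_t,v_t)$ in $H^{-3}$. Thus $(u-b,v)$ converges in $H^{-3}$ as $t\uparrow T$, and it is bounded in $H^1\times L^2$. This gives the weak limit. By interpolation $u(t)-u^*\to0$ in $L^2$, so $|u^*|=1$.

We claim that
\begin{equation}\label{sup}
\limsup_{t\uparrow T}\ \sup_{x\in\R^2}\int_{B_{2R}(x)}|\nabla u(t)|^2\ge\eps_1\qquad\text{for all }R>0 .
\end{equation}
Otherwise, for some $R$ and some $t_0\in(0,T)$, Lemma \ref{small} applies at every $x$. Summing \eqref{H2} over $x\in R\mathbb Z^2$ and using Lemma \ref{energy}, we get $\nabla U\in L^2(\R^2\times(t_0,T))$. By Lemma \ref{higher}, $U$ is bounded in every $H^k(\R^2)$ up to time $T$. Theorem \ref{local}, started from $(u^*,v^*)$, continues the solution beyond $T$ with bounds in the same spaces. The continued solution is then smooth across $T$, contrary to maximality. This proves \eqref{sup}.

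Since $\sup_x\int_{B_{2R}(x)}|\nabla u^*|^2\to0$ as $R\to0$, \eqref{sup} and the triangle inequality yield
\begin{equation}\label{defect}
\limsup_{t\uparrow T}\|\nabla u(t)-\nabla u^*\|^2\ge\eps_1 .
\end{equation}
Put $q=\nabla u(t)-\nabla u^*$. As $W$ is a quadratic form in its second argument,
\[
W(u,\nabla u)=W(u,\nabla u^*)+W_{p_\alpha}(u,\nabla u^*)\cdot q_\alpha+W(u,q).
\]
By dominated convergence, $W(u,\nabla u^*)\to W(u^*,\nabla u^*)$ in $L^1$ and $W_p(u,\nabla u^*)\to W_p(u^*,\nabla u^*)$ in $L^2$. Also $q\rightharpoonup0$ in $L^2$, $W(u,q)\ge a|q|^2$, and $\|v^*\|\le\liminf\|v(t)\|$. Hence, by \eqref{en},
\[
E(u_0,v_0)\ge E(u(t),v(t))\ge E(u^*,v^*)+a\|q\|^2-o(1)\qquad\text{as }t\uparrow T,
\]
and \eqref{loss} follows from \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take a maximal strong solution with data $(u_0,v_0)$. If it ends at a finite time $T_1$, restart from the weak limit given by Lemma \ref{drop}, and repeat. By \eqref{loss} there are at most $E(u_0,v_0)/(a\eps_1)$ restarts, at times $T_1<\dots<T_L$, and the last solution exists for all later times. The pieces join continuously in $H^{-3}$, so together they solve \eqref{EL} in the sense of distributions. With Lemma \ref{energy}, this gives a global weak solution which is smooth for $t\notin\{0,T_1,\dots,T_L\}$.

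Suppose now that
\[
\limsup_{t\uparrow T_l}\int_{B_{2R}(x)}|\nabla u(t)|^2<\eps_1\qquad\text{for some }R>0 .
\]
By Lemmas \ref{energy} and \ref{small}, $\nabla U\in L^2(B_R(x)\times(t_0,T_l))$ for some $t_0<T_l$. By Lemma \ref{higher}, $U$ is bounded in every $H^k(B_{R/2}(x))$ up to time $T_l$. So $U(T_l)$ belongs to all these spaces. The last assertion of Theorem \ref{local} then bounds $U$ in every $H^k(B_{R/4}(x))$ for a short time after $T_l$. Thus $(x,T_l)$ is regular.

It follows that every singular point $(x,T_l)$ satisfies
\begin{equation}\label{conc}
\limsup_{t\uparrow T_l}\int_{B_R(x)}|\nabla u(t)|^2\ge\eps_1\qquad\text{for all }R>0 .
\end{equation}
This implies both \eqref{concA} and \eqref{concB}, with $\eps_0=\min\{1,a\}\,\eps_1$. Conversely, at a regular point the upper limits in \eqref{concA} and \eqref{concB} are $O(R^2)$, so both conditions fail for small $R$.
\end{proof}

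\begin{proof}[Proof of Theorem A]
Apply the preceding proof with $\lambda=0$ and $v\equiv0$. Near a regular point, \eqref{flow} holds in distributions and all spatial derivatives of $u$ are bounded. The equation then bounds the time derivatives successively, so $u$ is smooth there in space and time.

It remains to show that each $T_l$ carries only finitely many singular points. Let $E_0=\int W(u_0,\nabla u_0)$ and $T_0=0$. For $\phi\in C_c^\infty(\R^2)$ and $T_{l-1}<t<T_l$,
\[
\frac d{dt}\int W\phi=-\int|u_t|^2\phi-\int u_t\cdot W_{p_\alpha}\,\pa_\alpha\phi .
\]
By Lemma \ref{energy} the right side is integrable on $(T_{l-1},T_l)$, so $\int W\phi$ has a limit as $t\uparrow T_l$. Let $x_1,\dots,x_m$ be distinct singular points at time $T_l$. Choose functions $0\le\phi_i\le1$ in $C_c^\infty(\R^2)$ with disjoint supports and with $\phi_i=1$ near $x_i$. By \eqref{conc},
\[
m\,a\eps_1\le\sum_{i=1}^m\lim_{t\uparrow T_l}\int W\phi_i\le E_0 .
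\]
Hence $m\le E_0/(a\eps_1)$.
\end{proof}

\begin{remark}
By the last assertion of Theorem \ref{local}, the solution in Theorem A is smooth up to $t=0$ wherever $u_0$ is smooth. Theorem B, like its statement in \cite{HX}, makes no assertion about the number of singular points at a time $T_l$. Energy does concentrate at every $T_l$ in the sense of \eqref{sup}. For the coupled system we do not claim that the centers of the concentrating discs stay bounded, or that they have only finitely many limit points.
\end{remark}

\end{document}
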